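\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\renewcommand{\thesubsection}{\thesection\alph{subsection}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathfrak P}

\begin{document}

\title[Primitive prime factors to an odd power]{Primitive prime factors to an odd power\\ in Lucas sequences with an even parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11B39, 11R18, 11D61}

\begin{abstract}
Granville conjectured that every sufficiently late term of a non-degenerate Lucas sequence $x_{n+2}=bx_{n+1}+cx_n$ is exactly divisible by an odd power of some primitive prime factor. He proved this for positive discriminant when $c\equiv2\pmod 4$. We prove it, with an effective bound, for positive discriminant and every even $c$ that is not a multiple of $16$. At the Aurifeuillian indices we find two such primes. When $16$ divides $c$ we obtain a weaker restriction on the exponents.
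\end{abstract}

\maketitle

\section{Introduction}

\subsection{Repunits in base twelve}
The integers written $11,111,1111,\dots$ in base twelve are $13,157,1885,\dots$. Can one form infinitely many squares by multiplying distinct ones together? In bases two and ten, and in every base that is $2\pmod 4$, Granville \cite{Gr} showed that one cannot, because nearly every repunit contains a new prime to an odd power. His argument needs the base to be divisible by $2$ exactly once. We give a different argument, which allows two further factors of $2$.

Let $r>s\ge1$ be coprime integers. A \emph{primitive prime factor} of $r^n-s^n$ is a prime factor that divides no $r^d-s^d$ with $1\le d<n$. Throughout, $\varepsilon>0$ is arbitrary and $C_\varepsilon$ is an effectively computable constant depending only on $\varepsilon$.

\begin{theorem}\label{t1}
Suppose that $rs$ is divisible by $2$ but not by $16$. If $n>C_\varepsilon(rs)^{1+\varepsilon}$ then some primitive prime factor of $r^n-s^n$ divides it to an odd power.
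\end{theorem}

\begin{corollary}\label{c1}
In any even base that is not a multiple of $16$, only finitely many products of distinct repunits are squares, and they can be effectively determined.
\end{corollary}

When $rs\equiv 2\pmod 4$ there is no exceptional $n>6$, by \cite{Gr}. This is no longer so in our range. The only primitive prime factor of $11^{10}-8^{10}$ is $101$, and
\[
11^4-11^3\cdot8+11^2\cdot8^2-11\cdot8^3+8^4=101^2 .
\]

\subsection{Lucas sequences with $c$ even}
Given non-zero coprime integers $b$ and $c$, define
\begin{equation}\label{rec}
x_0=0,\qquad x_1=1,\qquad x_{n+2}=bx_{n+1}+cx_n\quad(n\ge0),
\end{equation}
and let $\Delta=b^2+4c$. A prime factor of $x_n$ is \emph{primitive} if it does not divide $\Delta x_1\cdots x_{n-1}$. Granville \cite[Theorem 3]{Gr} proved that if $\Delta>0$, $c\equiv2\pmod4$ and $n\ne1,2,3,6$, then $x_n$ has a primitive prime factor that divides it to an odd power. He conjectured \cite[Section 7]{Gr} that the same conclusion holds for every non-periodic Lucas sequence once $n$ is large enough.

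Let $R$ be the product of the odd primes that divide $c$ or $\Delta$ to an odd power. Our main result adds the classes $c\equiv4,8,12\pmod{16}$ to Granville's theorem.

\begin{theorem}\label{t2}
Suppose that $\Delta>0$ and that $c$ is divisible by $2$ but not by $16$. If $n>C_\varepsilon R^{1+\varepsilon}$ then some primitive prime factor of $x_n$ divides it to an odd power.
\end{theorem}

\begin{corollary}\label{c2}
For such a sequence, if $x_{n_1}\cdots x_{n_l}$ is a square with $1\le n_1<\dots<n_l$, then $n_l\le C_\varepsilon R^{1+\varepsilon}$.
\end{corollary}

The bound depends only on the field $\Q(\sqrt{-c},\sqrt\Delta)$, and not on the size of $b$ and $c$. What the proof requires is the explicit inequality
\begin{equation}\label{large}
\varphi(n)^2\ \ge\ 4^{\omega(n)+3}\,k\,n\,R ,
\end{equation}
where $\omega(n)$ is the number of distinct prime factors of $n$, and $k$ is the least prime that does not divide $2nR$. Since $k\ll\log(2nR)$ and $\varphi(n)^2/4^{\omega(n)}=n^{2-o(1)}$, this holds whenever $n>C_\varepsilon R^{1+\varepsilon}$.

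We do not prove the whole conjecture. When $16\mid c$ our argument only shows that the exponents are not all divisible by a certain higher power of $2$. For any even $c$, write
\[
2^e\,\|\,c,\qquad j=\max\{1,[e/2]\},\qquad q=2^j,
\]
so that $q=2$ exactly when $16\nmid c$.

\begin{theorem}\label{t3}
Suppose that $\Delta>0$, that $c$ is even, and that \eqref{large} holds. Then $x_n$ has a primitive prime factor whose exponent in $x_n$ is not divisible by $q$.
\end{theorem}

Let $\kappa$ be the squarefree part, with its sign, of $-c$ if $c<0$, and of $-c\Delta$ if $c>0$. Call $n$ \emph{Aurifeuillian} if it is an odd multiple of $|\kappa|$ when $\kappa\equiv1\pmod4$, or an odd multiple of $2|\kappa|$ otherwise. Schinzel \cite{S1,S2} showed that $x_n$ has two primitive prime factors for all large Aurifeuillian $n$. We can control both exponents.

\begin{theorem}\label{t4}
If $n$ is Aurifeuillian in Theorem \ref{t3}, then there are at least two such primes.
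\end{theorem}

This says something new even when $c\equiv2\pmod4$. For example, at least two primitive prime factors divide $2^n-1$ to an odd power for every large $n\equiv4\pmod 8$. The same is true of $10^n-1$ for large $n\equiv20\pmod{40}$, and of $12^n-1$ for large $n\equiv6\pmod{12}$.

\subsection{Jacobi symbols, Catalan's equation and Aurifeuille}
Primitive prime factors exist for all $n>30$, by the work of Carmichael \cite{Ca} and of Bilu, Hanrot and Voutier \cite{BHV}. These results say nothing about exponents. Assuming the $abc$-conjecture, Riasat \cite{Ri} shows that almost every term has a primitive prime factor with exponent one. Pomerance \cite{Po} makes related conditional remarks about the Aurifeuillian factors of $2^n-1$.

Granville's proof evaluates the Jacobi symbols $(x_m/x_n)$. It builds on work of Terjanian \cite{Te} and Rotkiewicz \cite{Ro}, and on an observation of Lenstra. He also explains why it stops \cite[Corollary 6.3]{Gr}. If $4\mid c$, and $n$ is odd with at least two prime factors, then the symbol of $x_m$ modulo the cyclotomic factor of $x_n$ equals $1$ for every $m$ coprime to $n$.

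We use Stickelberger's theorem instead. To apply it to an ideal that is a perfect power, and then to test the resulting equation by a congruence, is an old idea from the study of Fermat's last theorem. Our use of it is closest to Mih\u ailescu's proof of the double Wieferich criterion for Catalan's equation \cite{Mi}. The extra step here is to split the cyclotomic factor first, as in the factorizations of Aurifeuille and Schinzel, and to do so for \emph{every} $n$ by passing to a larger cyclotomic field. We finish by isolating one jump of a step function, in the spirit of Ferrero and Washington \cite{FW}.

\subsection{Sketch of the proof}
Let $\alpha,\beta$ be the roots of $T^2-bT-c$, and let $\zeta$ be a primitive $n$th root of unity. If every primitive prime factor of $x_n$ has even exponent, then $1-(\beta/\alpha)\zeta$ generates the square of an ideal, apart from some harmless primes. When $4\mid c$ this number is $1\pmod 4$ at a suitable prime above $2$, so it looks like a square there.

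However $u=\sqrt{\beta/\alpha}=\sqrt{-c}/\alpha$ also lies in a cyclotomic field, and
\[
1-(\beta/\alpha)\zeta=(1-u\xi)(1+u\xi)\qquad\text{where }\xi^2=\zeta .
\]
Each factor is again essentially the square of an ideal, and $u$ is not divisible by $4$ unless $16\mid c$. In Section 3 we deduce that a certain product of conjugates of $1-u\xi$ is a root of unity times the square of a \emph{number}. In Section 4 we reduce this modulo $4$, and find that an explicit sum of roots of unity must be $0$ or $1$ in characteristic $2$. In Sections 5 and 6 we show that this is false once $n$ is large.

Theorem \ref{t2} is the case $q=2$ of Theorem \ref{t3}. Theorem \ref{t1} follows on taking $b=r+s$ and $c=-rs$, since then $\Delta=(r-s)^2$ and $R\le rs$. For the corollaries, note that a primitive prime factor of $x_{n_l}$ has the same exponent in $x_{n_1}\cdots x_{n_l}$ as in $x_{n_l}$.

\section{Elementary properties of the factors $1\pm u\xi$}

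From now on $\Delta>0$, $c$ is even, and \eqref{large} holds; in particular $n>4$. We have
\[
x_n=\frac{\alpha^n-\beta^n}{\alpha-\beta},\qquad \alpha+\beta=b,\qquad\alpha\beta=-c,
\]
and $\alpha,\beta$ are real, coprime algebraic integers. Fix an embedding of $\overline\Q$ in $\overline\Q_2$. As $b$ is odd, Hensel's lemma shows that $\alpha,\beta\in\Z_2$, and we label them so that $\alpha$ is a $2$-adic unit.

Let $\xi$ be any root of unity for which $\zeta=\xi^2$ has order exactly $n$, and put
\[
u=\sqrt{-c}/\alpha,\qquad z=u\xi,\qquad m=\operatorname{lcm}(2n,8R).
\]
Then $u^2=\beta/\alpha\in2^e\Z_2^*$, so $z\neq\pm1$. Let $L$ be the field of $m$th roots of unity. It contains $\sqrt{-c}$, $\sqrt\Delta$ and $z$. We say that a prime $p\nmid 2n$ \emph{belongs to} $z$ if $v_\PP(1-z)>0$ for some prime ideal $\PP$ of $L$ above $p$.

\begin{lemma}\label{fac}
{\rm(i)} If $p\nmid2n$, $\PP\mid p$ and $v_\PP(1-z)>0$, then $p$ is a primitive prime factor of $x_n$, and $v_\PP(1-z)=v_\PP(x_n)$.

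{\rm(ii)} The denominator $\mathfrak d$ of the fractional ideal $(1-z)$ satisfies $\mathfrak d^2=(\alpha)$.
\end{lemma}

\begin{proof}
(i) We have $\beta/\alpha\equiv\zeta^{-1}\pmod\PP$. As $\alpha$ and $\beta$ are coprime, both are units at $\PP$. Since $\zeta$ has order $n$ modulo $\PP$, we see that $\PP$ divides $\alpha^d-\beta^d$ if and only if $n\mid d$. Hence $p$ is a primitive prime factor of $x_n$. The $2n$th roots of unity are distinct modulo $\PP$, so $1-z$ is the only factor divisible by $\PP$ on the right side of
\[
(\alpha-\beta)x_n=\alpha^n\prod_{\eta^{2n}=1}(1-u\eta).
\]

(ii) We have $v_\PP(1-z)<0$ if and only if $v_\PP(z)<0$, that is, $\PP\mid\alpha$. In that case $2v_\PP(1-z)=v_\PP(\beta/\alpha)=-v_\PP(\alpha)$.
\end{proof}

\begin{lemma}\label{aur}
If $n$ is Aurifeuillian then no prime belongs to both $z$ and $-z$.
\end{lemma}

\begin{proof}
First, $\kappa\zeta$ is a square in $\Q(\zeta)$. Indeed, roots of unity of odd order are squares, and so is any squarefree $d\equiv1\pmod4$ that divides $n$. This settles the case $\kappa\equiv1\pmod4$. If $\kappa\equiv3\pmod4$ then $-\zeta$ has odd order, and $\kappa\zeta=(-\kappa)(-\zeta)$. If $\kappa$ is even then $4\,\|\,n$, and we also use that $-1$ and $\pm2i$ are squares in $\Q(i)$.

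Let $\rho=1$ if $c<0$, and $\rho=\alpha-\beta$ if $c>0$. The number $w=\alpha\rho z$ satisfies $w^2=-c\rho^2\zeta$, and therefore lies in $\Q(\zeta)$. If $p$ belongs to both $z$ and $-z$, then there are $\PP\mid p$ and $\sigma\in\operatorname{Gal}(L/\Q)$ with
\[
z\equiv1,\qquad\sigma z\equiv-1\pmod\PP .
\]
If $\sigma\alpha=\alpha$, then squaring gives $\sigma\zeta\equiv\zeta$. So $\sigma\zeta=\zeta$, whence $\sigma w=w$ and $\sigma z=z$. If $\sigma\alpha=\beta$, then squaring gives $\zeta\cdot\sigma\zeta\equiv1$. So $\sigma\zeta=\overline\zeta$, whence $\sigma w=\overline w$ and
\[
z\cdot\sigma z=\frac{w\overline w}{\alpha\beta\,\rho\cdot\sigma\rho}=\frac{|c|\rho^2}{-c\,\rho\cdot\sigma\rho}=1 .
\]
Both conclusions are impossible, as $p$ is odd.
\end{proof}

\section{Stickelberger's relation}

\subsection{A step function}
Let $B(x)=x-[x]-\frac12$ for $x\notin\Z$, and $B(x)=0$ for $x\in\Z$. The prime $k$ in \eqref{large} is odd and does not divide $m$. Define
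\[
\psi(x)=kB(x)-B(kx).
\]
This is an odd function of period $1$, and
\begin{equation}\label{psi}
\psi(x)=[kx]-\tfrac{k-1}2\in\Z\qquad\text{if }0<x<1\text{ and }kx\notin\Z .
\end{equation}
A star on a sum or product restricts it to reduced residues, and $\bar a$ is the inverse of $a$ to the modulus in use.

\begin{lemma}\label{dist}
Let $N\mid m$, and let $D$ be the product of the primes that divide $m$ but not $N$. If $(a_0,N)=1$ then
\[
\sideset{}{^*}\sum_{\substack{a\bmod m\\ a\equiv a_0\ (N)}}\psi\Big(\frac am\Big)=\sum_{d\mid D}\mu(d)\,\psi\Big(\frac{a_0\bar d}N\Big).
\]
\end{lemma}

\begin{proof}
As $(k,m)=1$, it suffices to prove this with $B$ in place of $\psi$. Detect the condition $(a,D)=1$ with the M\"obius function, and write $a=da'$. The sum of $B(a'/(m/d))$ over those $a'\bmod m/d$ with $a'\equiv a_0\bar d\pmod N$ equals $B(a_0\bar d/N)$, by the identity $\sum_{t\bmod l}B((x+t)/l)=B(x)$.
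\end{proof}

\subsection{From ideals to numbers}
Let $\sigma_a$ be the automorphism of $L$ that raises roots of unity to the $a$th power, and put
\[
\Theta=\sideset{}{^*}\sum_{a\bmod m}\psi(a/m)\,\sigma_a^{-1}\ \in\ \Z[\operatorname{Gal}(L/\Q)].
\]
We use Stickelberger's theorem in the following form; see \cite[\S\S6.1--6.2]{Wa}. If $\PP\nmid m$ is a prime ideal of $L$, then
\[
\PP^{\theta},\qquad\text{where }\ \theta=\sideset{}{^*}\sum_{0<a<m}[ka/m]\,\sigma_a^{-1},
\]
has a generator $g\in L$ with $g\overline g=(\mathrm N\PP)^{k-1}$. (This $g$ is the quotient $\tau(\chi)^k/\tau(\chi^k)$ of Gauss sums, where $\chi$ is the inverse of the $m$th power residue symbol modulo $\PP$.) Dividing $g$ by $(\mathrm N\PP)^{(k-1)/2}$ and using \eqref{psi}, we find that for every ideal $\mathfrak a$ coprime to $m$,
\begin{equation}\label{stick}
\mathfrak a^\Theta=(J)\quad\text{for some }J\in L\text{ with }J\overline J=1 .
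\end{equation}

\begin{proposition}\label{power}
Suppose that $q\mid v_p(x_n)$ for every prime $p$ that belongs to $z$. Then $(1-z)^\Theta$ is a root of unity times a $q$th power in $L$.
\end{proposition}

\begin{proof}
By Lemma \ref{fac} we can write $(1-z)=\mathfrak a^q\,\mathfrak b\,\mathfrak d^{-1}$, where $\mathfrak a$ is coprime to $m$, every prime factor of $\mathfrak b$ divides $m$, and $\mathfrak d^2=(\alpha)$. Since $\alpha$ is real and $\psi$ is odd, we have $\alpha^\Theta=1$. Hence $\mathfrak d^\Theta=(1)$.

Next let $\PP$ lie above a prime $p\mid m$, and let $N$ be the largest divisor of $m$ coprime to $p$. The ideal $\sigma_a^{-1}\PP$ depends only on the class of $a$ in $(\Z/N\Z)^*/\langle p\rangle$. By Lemma \ref{dist}, the sum of $\psi(a/m)$ over such a class is the sum of $\psi(a_0/N)-\psi(a_0\bar p/N)$ over a coset of $\langle p\rangle$, which is $0$. Hence $\mathfrak b^\Theta=(1)$.

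With $J$ as in \eqref{stick}, it follows that $\epsilon=(1-z)^\Theta/J^q$ is a unit. We have $\epsilon\overline\epsilon=1$, because $(1+\sigma_{-1})\Theta=0$. As $L$ is abelian, every conjugate of $\epsilon$ has absolute value $1$. So $\epsilon$ is a root of unity, by Kronecker's theorem.
\end{proof}

\section{The tools needed at the prime $2$}

Write $n=2^\nu n_1$ with $n_1$ odd, and $\xi=\xi_0\xi_1$, where the order of $\xi_0$ is a power of $2$ and the order of $\xi_1$ is $n_1$. Let $h=\max\{4,2^\nu\}$, so that $2h\,\|\,m$. Let $X$ be a root of unity of order $2h$, taking $X=\xi_0$ if $\nu\ge2$. Put
\[
i=X^{h/2},\qquad\sqrt2=X^{h/4}+X^{-h/4},\qquad\pi=1+X .
\]
Let $W$ be the ring of integers of the maximal unramified extension of $\Q_2$. Its residue field $\F$ is an algebraic closure of $\F_2$. The field of fractions $K$ of $\OO=W[X]$ contains $L$, and
\[
\OO/2\OO=\F[X]/(X^h-1)=\F[\pi]/(\pi^h).
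\]
In this ring $1+i$ and $\sqrt2$ are unit multiples of $\pi^{h/2}$. The ring has the derivation $\partial=X\,d/dX$, which kills squares and sends a polynomial in $X$ to its odd part. A root of unity $\epsilon\in K$ is $X^t$ times a root of unity of odd order, for some integer $t$, and then $\partial\epsilon=t\epsilon$.

By Hensel's lemma the equation $y+y^2=w$ is soluble in $W$ for every $w\in W$, and likewise in $\OO$. Since $(1+2y)^2=1+4(y+y^2)$, the square roots of any unit of $\Z_2$ lie in $1+2W$ or in $i(1+2W)$. Recalling that $u^2\in2^e\Z_2^*$, we obtain
\begin{equation}\label{lam}
u=2^{[e/2]}\lambda,\qquad\text{where }\ \lambda\equiv\begin{cases}1\text{ or }i\pmod2&\text{if $e$ is even,}\\ \sqrt2\pmod 2&\text{if $e$ is odd.}\end{cases}
\end{equation}

\begin{lemma}\label{local}
Suppose that $w\in\OO$, and that $1+2^jw$ is a root of unity times a $2^j$th power in $K$. Then for some $y\in\OO$,
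\[
w\equiv(1+i)y+iy^2+\delta y^4\pmod2,
\]
where $\delta=0$ if $j=1$, and $\delta=1$ if $j\ge2$.
\end{lemma}

\begin{proof}
Write $1+2^jw=\epsilon J^{2^j}$; here $J$ is a unit of $\OO$. Suppose that $j=1$. Then $\epsilon$ is a square modulo $2$, so $\partial\epsilon=0$. Hence $\epsilon$ is a square in $\OO$, and we may assume that $\epsilon=1$. Now $(J-1)^2\equiv0\pmod2$, so that $J=1+(1+i)y$ with $y\in\OO$. Squaring gives $w=(1+i)y+iy^2$.

Suppose that $j\ge2$. For $l\ge2$ we have $(1+2^{l-1}t)^2=1+2^l(t+2^{l-2}t^2)$. So Hensel's lemma allows us to extract $j-1$ square roots in succession, and we obtain
\[
1+2^jw=(1+2t)^{2^{j-1}}\quad\text{with }t\in\OO\text{ and }w\equiv t+t^2\pmod2 .
\]
Then $(1+2t)/J^2$ is a root of unity. By the first case $t=(1+i)y+iy^2$, and so $t^2\equiv y^4\pmod2$.
\end{proof}

Let
\begin{equation}\label{AN}
A=\OO/\pi^{h/4}\OO=\F[X]/(X^{h/4}-1)\qquad\text{and}\qquad N=n_1h/4 .
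\end{equation}
Thus $A=\F$ and $N=n_1$ if $\nu\le2$, whereas $N=n/4$ is even if $\nu\ge3$. In every case $N$ divides $n$ and $N\ge n/4$. In $A$ we have $\xi=X\xi_1$ and $\xi^N=1$.

\begin{proposition}\label{sum}
Let $a$ run over a finite set of odd integers, let $g_a\in\Z$, and put
\[
P=\prod_a(1\pm u\xi^a)^{\pm g_a},\qquad S=\sum_ag_a\xi^a,
\]
with any choice of signs. Suppose that $P$ is a root of unity times a $q$th power in $K$. Then the image $\widetilde S$ of $S$ in $A$ is $0$ if $\nu\ge3$, and is $0$ or $1$ if $\nu\le2$.
\end{proposition}

\begin{proof}
Suppose first that $e\ge2$. Then $u=2^j\lambda$, and both $2u$ and $u^2$ are divisible by $2^{j+1}$. So $P\equiv1+2^j\lambda S\pmod{2^{j+1}}$, and Lemma \ref{local} gives
\begin{equation}\label{key}
\lambda S=(1+i)y+iy^2+\delta y^4\qquad\text{in }\OO/2\OO .
\end{equation}

\smallskip
\emph{Case 1: $e\ge2$ and $\nu\ge3$.} Here $h/4$ is even. Modulo $2$, both $\lambda$ and $i$ are even polynomials in $X$, while $S$ is odd. Applying $\partial$ to \eqref{key} gives
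\[
\lambda S=(1+i)\,\partial y .
\]
Reducing \eqref{key} modulo $1+i$, we now find that $\pi^{h/2}$ divides $(y+\delta y^2)^2$. So $\pi^{h/4}$ divides $y+\delta y^2$. Since $\partial(\pi^{h/4})=0$, it also divides $\partial(y+\delta y^2)=\partial y$. Therefore $\pi^{3h/4}$ divides $\lambda S$, and so $\pi^{h/4}$ divides $S$, by \eqref{lam}.

\smallskip
\emph{Case 2: $e\ge2$ and $\nu\le2$.} Here $h=4$, and $\lambda$ is $1$, $X^2$ or $X+X^3$ modulo $2$. The right side of \eqref{key} depends only on $y$ modulo $1+X^2$. So we may take $y=y_0+y_1X$ with $y_0,y_1\in\F$, and then
\[
\lambda S=(y_0+y_1^2+\delta y_0^4+\delta y_1^4)+(y_0+y_0^2)X^2+y_1(X+X^3).
\]
Modulo $2$ we have $S=\widetilde S$ if $\nu=0$, and $S=\widetilde SX^2$ if $\nu=1$. If $\nu=2$ then $S=S_1X+S_3X^3$, where $S_1+S_3=\widetilde S$. If $\nu=2$ and $\lambda$ is $1$ or $X^2$, then the coefficients of $X$ and $X^3$ show that $S_1=S_3$, so that $\widetilde S=0$. Otherwise there are four possibilities.
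\begin{itemize}
\item $\lambda S=\widetilde S$. Then $y_1=0$ and $y_0\in\F_2$, and $\widetilde S=y_0+\delta y_0^4$.
\item $\lambda S=\widetilde SX^2$. Then $y_1=0$ and $y_0=\delta y_0^4$. So $y_0\in\F_4$, and $\widetilde S=y_0+y_0^2$.
\item $\lambda S=\widetilde S(1+X^2)$. Then $y_1=0$ and $y_0^2=\delta y_0^4$. So $y_0\in\F_2$, and $\widetilde S=0$.
\item $\lambda S=\widetilde S(X+X^3)$. Then $y_0\in\F_2$ and $y_1=\widetilde S$. We have $y_1^2=y_0$ if $\delta=0$, and $y_1^2=y_1^4$ if $\delta=1$.
\end{itemize}
Each time $\widetilde S\in\F_2$.

\smallskip
It remains to treat $e=1$, when $q=2$ and $P\equiv1+\sqrt2\,S\pmod2$.

\smallskip
\emph{Case 3: $e=1$ and $\nu\ne2$.} Modulo $2$, the product $\sqrt2\,S$ is an odd polynomial in $X$, so $\partial P=\sqrt2\,S$. As $P$ is a root of unity times a square, $\partial P$ is either $0$ or $P$. But $\sqrt2\,S$ is not a unit. So it is $0$ modulo $2$, and $\pi^{h/2}$ divides $S$.

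\smallskip
\emph{Case 4: $e=1$ and $\nu=2$.} Now $\sqrt2\,\xi_0^a=\pm1\pm i$, and $u/\sqrt2$ lies in $1+2W$ or $i(1+2W)$. Hence $P\in W[i]$, and $P\equiv(1+\widetilde S)+\widetilde Si\pmod2$. Also $P$ becomes a square when we adjoin the sixteenth roots of unity. That extension of the field of fractions of $W[i]$ is cyclic, and its quadratic subextension is generated by $\sqrt i$. So $P$ or $iP$ is a square in $W[i]$. Every such square is congruent modulo $2$ to an element of $W$, and therefore $\widetilde S=0$ or $1$.
\end{proof}

\section{The tools needed to show that the sum is non-zero}

We keep the notation \eqref{AN}. The powers $\xi^a$ with $(a,N)=1$ satisfy linear relations when $n_1$ is not squarefree, and we allow for these by taking differences. Let $\mathcal P$ be the set of primes $p$ with $p^2\mid n_1$.

\begin{lemma}\label{diff}
Suppose that $F:(\Z/N\Z)^*\to\F_2$ satisfies $\sum^*_{a\bmod N}F(a)\xi^{t\bar a}=0$ in $A$ for every $t$ coprime to $N$. Then, for any $a$ coprime to $N$ and any integers $t_p$,
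\[
\sum_{T\subseteq\mathcal P}F\Big(a+\sum_{p\in T}t_p\frac Np\Big)=0 .
\]
\end{lemma}

\begin{proof}
Let $F'(a)=F(\bar a)$ if $(a,N)=1$, and $F'(a)=0$ otherwise. Put $f(Y)=\sum_{a\bmod N}F'(a)Y^a$. By the Chinese remainder theorem, the substitutions $Y\mapsto X\eta$, where $\eta\in\F$ and $\eta^{n_1}=1$, identify $\F[Y]/(Y^N-1)$ with a product of $n_1$ copies of $A$.

If $\eta$ has order $n_1$ then $f(X\eta)=0$, by hypothesis. Otherwise $(X\eta)^{N/p}=1$ for some prime $p\mid n_1$. Hence $f(Y)\prod_{p\mid n_1}(1+Y^{-l_pN/p})=0$ for all integers $l_p$. Taking the coefficient of $Y^{\bar a}$ gives
\[
\sum_{T\subseteq\{p\,:\,p\mid n_1\}}F'\Big(\bar a+\sum_{p\in T}l_p\frac Np\Big)=0 .
\]
For $p\,\|\,n_1$ choose $l_p$ so that $p$ divides $\bar a+l_pN/p$. Every term with $p\in T$ then vanishes. For $p\in\mathcal P$ choose $l_p=-\bar a^2t_p$. Since $N$ divides $(N/p)(N/p')$ for all $p,p'\in\mathcal P$, the inverse of $\bar a+\sum_{p\in T}l_pN/p$ modulo $N$ is $a+\sum_{p\in T}t_pN/p$ whenever $T\subseteq\mathcal P$. The result follows.
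\end{proof}

\begin{proposition}\label{nonzero}
Let $M$ be a divisor of $4R$ that is coprime to $N$. Let $G(x)=\sum_{d\mid M}\gamma_d\psi(dx)$, where the $\gamma_d$ are integers and $\gamma_M$ is odd. If \eqref{large} holds, then for some $t$ coprime to $N$,
\[
\sideset{}{^*}\sum_{a\bmod N}G(a/N)\,\xi^{t\bar a}\ne0\quad\text{in }A .
\]
\end{proposition}

\begin{proof}
Let $Q=kM$, which is coprime to $N$. By \eqref{psi}, $G$ takes a constant integer value between any two consecutive multiples of $1/Q$. Its values on $(0,1/Q)$ and $(1/Q,2/Q)$ have opposite parity, since only the term $d=M$ changes.

Put $H=2^{\omega(N)+1}N/\varphi(N)$. As $N\mid n$ and $Q\le4kR$, the inequality \eqref{large} gives
\begin{equation}\label{QH}
QH^2\le4^{\omega(n)+2}kR\,\frac{n^2}{\varphi(n)^2}\le\frac n4\le N .
\end{equation}
By inclusion and exclusion, any open interval of length $H$ contains at least $H\varphi(N)/N-2^{\omega(N)}>0$ integers coprime to $N$. Choose such integers $a_-$ and $a_+$ with
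\[
N/Q-H<a_-<N/Q<a_+<N/Q+H .
\]
Then $G(a_+/N)-G(a_-/N)$ is odd, as $H\le N/Q$.

Now choose $t_p\in\{1,\dots,p-1\}$ for each $p\in\mathcal P$, uniformly and independently, and write $\theta_T=\sum_{p\in T}t_p/p$. If $T$ is non-empty then $Q\theta_T$ is uniformly distributed, modulo $1$, over the reduced fractions with denominator $d_T=\prod_{p\in T}p$. The probability that its distance from the nearest integer is less than $QH/N$ is therefore at most
\[
\frac{2QH}N\cdot\frac{d_T}{\varphi(d_T)}\le\frac{2QH}{\varphi(N)}=2^{-\omega(N)}\frac{QH^2}N .
\]
There are fewer than $2^{\omega(N)}$ non-empty sets $T$. So, by \eqref{QH}, we can fix the $t_p$ so that each such $\theta_T$ is at distance at least $H/N$ from every multiple of $1/Q$. For these $T$ we have $G(a_+/N+\theta_T)=G(a_-/N+\theta_T)$.

It follows that the two sums $\sum_{T\subseteq\mathcal P}G(a_\pm/N+\theta_T)$ have opposite parity, and so one of them is odd. The conclusion of Lemma \ref{diff} therefore fails for $F(a)=G(a/N)\bmod2$, and so must its hypothesis.
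\end{proof}

\section{Completing the proofs}

\begin{proposition}\label{main}
Some prime $p$ that belongs to $z$ has $q\nmid v_p(x_n)$.
\end{proposition}

\begin{proof}
Suppose not, and let $t$ be coprime to $m$. By Proposition \ref{power}, the number
\begin{equation}\label{conj}
\sigma_t\big((1-z)^\Theta\big)=\sideset{}{^*}\prod_{a\bmod m}\big(1-\sigma_{t\bar a}(u)\,\xi^{t\bar a}\big)^{\psi(a/m)}
\end{equation}
is a root of unity times a $q$th power in $L$. An automorphism that fixes $\alpha$ sends $u$ to $\pm u$. One that exchanges $\alpha$ and $\beta$ sends $u$ to $\pm1/u$. Let $E$ be the set, possibly empty, of those $a$ for which $\sigma_{t\bar a}$ is of the second kind. For $a\in E$ write
\[
1\pm u^{-1}\xi^{t\bar a}=\pm u^{-1}\xi^{t\bar a}\,(1\pm u\xi^{-t\bar a}).
\]
Since $\alpha$ is real we have $E=-E$. Hence $\sum_{a\in E}\psi(a/m)=0$, and the factors $u^{-1}$ cancel. Replacing $a$ by $-a$ in $E$, we find that \eqref{conj} is a root of unity times a product of the form
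\[
\sideset{}{^*}\prod_{a\bmod m}(1\pm u\xi^{t\bar a})^{\pm\psi(a/m)} .
\]
So Proposition \ref{sum} applies to $S=\sum^*_{a\bmod m}\psi(a/m)\xi^{t\bar a}$.

Let $N$ be as in \eqref{AN}, and let $D$ be the product of the primes that divide $m$ but not $N$. In $A$ we have $\xi^N=1$ and $2=0$. Using Lemma \ref{dist}, and then replacing $a$ by $Da$, we obtain
\[
\widetilde S=\sideset{}{^*}\sum_{a\bmod N}\ \sum_{d\mid D}\psi(a\bar d/N)\,\xi^{t\bar a}=U(t\bar D),
\]
where
\[
U(t)=\sideset{}{^*}\sum_{a\bmod N}G_0(a/N)\,\xi^{t\bar a}\in A\qquad\text{and}\qquad G_0(x)=\sum_{d\mid D}\psi(dx).
\]
As $t$ varies, $t\bar D$ runs through all the reduced residues modulo $N$.

If $\nu\ge3$ then $D\mid R$, and $U(t)=0$ for every $t$ coprime to $N$. This contradicts Proposition \ref{nonzero} with $M=D$ and $G=G_0$.

If $\nu\le2$ then $N$ is odd, $D\mid2R$, and $U(t)\in\F_2$ for every $t$ coprime to $N$. So $U(2t)=U(t)^2=U(t)$. Replacing $a$ by $2a$ in the sum for $U(2t)$, this says that
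\[
\sideset{}{^*}\sum_{a\bmod N}\big(G_0(a/N)+G_0(2a/N)\big)\,\xi^{t\bar a}=0 .
\]
This contradicts Proposition \ref{nonzero} with $M=2D$ and $G(x)=G_0(x)+G_0(2x)$, in which $\psi(2Dx)$ appears exactly once.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
The prime given by Proposition \ref{main} is a primitive prime factor of $x_n$, by Lemma \ref{fac}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
We may replace $\xi$ by $-\xi$, so Proposition \ref{main} applies to both $z$ and $-z$. The two primes so obtained are primitive by Lemma \ref{fac}(i), and distinct by Lemma \ref{aur}.
\end{proof}

\section{Open problems}

The first problem is to replace $q$ by $2$ in Theorem \ref{t3} when $16\mid c$. In that case $4\mid u$, so the product $P$ in Proposition \ref{sum} is always a square in $K$. One would like to halve the valuation of $u$ again, but a fourth root of $\beta/\alpha$ does not usually lie in a cyclotomic field.

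We have also said nothing about odd $c$, when $u$ is a $2$-adic unit, or about $\Delta<0$. In the latter case $z\overline z=1$, and $(1-z)^\Theta$ is merely a root of unity times a power of $u$.

Finally, can the bound in Theorem \ref{t2} be made independent of the sequence, as it is in \cite{Gr}? Our argument gives nothing if some prime factor of $R$ is $\pm1\pmod N$, for then the terms on the right side of Lemma \ref{dist} cancel in pairs modulo $2$. This is what happens for $11^{10}-8^{10}$, where $N=5$ and $R=11$.

\end{document}
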